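# Deterministic diffusion in the periodic Lorentz gas from crossed strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diffusion coefficient of the periodic Lorentz gas can be approximated by a hierarchy of correlated random walks, whose transition probabilities have so far been taken from simulations. Here we calculate all these probabilities exactly. Each is an exponentially convergent series whose terms are alternating sums of the lengths of four taut strings. For every gap size with finite horizon we prove that the hierarchy converges exponentially. We also obtain the diffusion coefficient as a limit of finite sums of string lengths with parameter-independent integer coefficients. Finally, we prove that every level of the hierarchy is continuously differentiable in the gap size, unlike its counterpart for piecewise linear maps.

## I. Introduction

Deterministic diffusion coefficients often depend irregularly on control parameters. For piecewise linear maps on the line [1], this dependence is described by exact formulas [2] and rigorous continuity estimates [3]. Much less is known for the periodic Lorentz gas. Its diffusion coefficient exists when the horizon is finite [4], and Machta and Zwanzig estimated it by a memoryless walk between traps [5]. Klages and Dellago added memory effects to this picture [6], and Klages and Korabel organized them into a hierarchy of truncated Green-Kubo sums [7]. Gilbert and Sanders resummed the same correlations as persistent walks [8].

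The hierarchies of Refs. [6–8] use simulated transition probabilities. Ref. [7] points out that no analytical method for them was available, and its evidence for convergence is numerical. Other approaches give closed approximations [9], or periodic orbit expansions that require stability exponents and a knowledge of which orbits exist [10].

In this paper we make the scheme of Ref. [7] exact and prove its convergence. The underlying idea is old. Crofton's formula measures sets of lines by lengths, and in radiative transfer it becomes Hottel's rule of crossed strings [11]. Related identities express phase space fluxes by differences of actions [12] and measure sets of geodesics on negatively curved surfaces [13]. Unfolding a billiard into a nonpositively curved space is due to Burago, Ferleger and Kononenko [14]. The closest work we know is that of Finamore and Leguil, who prove a Crofton formula for Sinai billiards in their study of length spectrum rigidity [15]. Our contribution is the exact evaluation of the hierarchy by these means, together with the convergence and smoothness theorems.

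In Section II we calculate the transition probabilities. In Section III we state our results on convergence and parameter dependence, and Section IV contains a summary. The proofs are in three appendices.

## II. Correlated random walks from crossed strings

A particle moves with unit speed among unit disks centered on a triangular lattice of spacing $2+w$. Throughout, $0<w<w_\infty=4/\sqrt3-2$, so the horizon is finite. The diffusion coefficient is
$$D(w)=\lim_{t\to\infty}\langle({\bf x}(t)-{\bf x}(0))^2\rangle/(4t).$$

A *gap* is the segment of length $w$ joining two neighboring disks. The gaps cut the table into congruent *traps*. Each trap is a curvilinear hexagon $H$ whose sides are three gaps and three arcs. Crossing a gap is a jump of length $\ell=(2+w)/\sqrt3$ between trap centers. In equilibrium, particles enter a trap with the flux distribution
$$d\nu=\frac1{2w}\cos\alpha\,ds\,d\alpha ,$$
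where $s\in[0,w]$ is the position on the gap and $\alpha$ is the angle to its normal. The mean time between jumps is $\tau=\pi|H|/(3w)$, and the Machta-Zwanzig approximation is
$$D_0(w)=\frac{\ell^2}{4\tau}=\frac{w(2+w)^2}{\pi[\sqrt3(2+w)^2-2\pi]} .$$

Each passage through a trap is labeled $z$, $l$ or $r$, according to whether the particle leaves backward, to the left or to the right. Let $p(\sigma)$ be the $\nu$-probability of a sequence $\sigma$ of these symbols. Let $c(\sigma)\in\{\pm1,\pm2\}$ be twice the cosine of the angle between the entering jump and the last jump. The hierarchy of Ref. [7] is
$$D_n(w)=D_0(w)\Big[1+\sum_{1\le|\sigma|\le n}c(\sigma)\,p(\sigma)\Big].\tag{1}$$
For example, $D_1=D_0\,[2-3p(z)]$.

To calculate $p(\sigma)$ we refine the symbolic dynamics. The lines containing the gaps are mirror lines of the table, so every trajectory folds into a single trap with six reflecting sides. A *word* is a sequence of sides
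$$\omega=(\omega_0,\dots,\omega_m),\qquad m\ge1,$$
in which consecutive letters differ, $\omega_0$ is a fixed entrance gap, and $\omega_m$ is a gap. Its gap letters determine a symbol sequence $\sigma(\omega)$, and we write $c(\omega)=c(\sigma(\omega))$. The number of its arc letters, that is, of collisions, is $k(\omega)$. Let $P(\omega)$ be the $\nu$-probability that the first $m$ sides met are $\omega_1,\dots,\omega_m$. We do not require that any trajectory realizes the word.

For $x$ on $\omega_0$ and $y$ on $\omega_m$ define the *string length*
$$L_\omega(x,y)=\min_{x_j\in\omega_j}\ \sum_{j=1}^m d_H(x_{j-1},x_j),\qquad x_0=x,\quad x_m=y,\tag{2}$$
where $d_H$ is the length of the shortest path inside $H$. This is the length of a string threaded through the prescribed sides and pulled taut. The string may slide along a disk. As shown in Appendix A, Eq. (2) is a convex minimization in the arclength coordinates of the $x_j$.

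Take $m$ copies of $H$ and glue the $j$th to the $(j+1)$th along $\omega_j$. We call the resulting strip the *gallery* of $\omega$. Let $a,a'$ be the ends of its entrance and $b,b'$ the ends of its exit, named so that $a,b,b',a'$ occur in this order along its boundary. This labeling does not depend on $w$. The crossed strings exceed the uncrossed ones by
$$\Lambda(\omega)=L_\omega(a,b')+L_\omega(a',b)-L_\omega(a,b)-L_\omega(a',b').\tag{3}$$

**Theorem 1.** *For every word, $P(\omega)=\Lambda(\omega)/(2w)$. Hence for every symbol sequence*
$$p(\sigma)=\frac1{2w}\sum_{\sigma(\omega)=\sigma}\Lambda(\omega).\tag{4}$$
*All terms are nonnegative, and those with $k(\omega)>N$ contribute at most $C\theta^N$. Here $C$ and $\theta<1$ depend only on $|\sigma|$ and on a compact interval containing $w$.*

Forbidden words automatically have $\Lambda=0$, so no pruning rules are needed. The series also provides its own error bars. Let $p_N(\sigma)$ be the finite part of Eq. (4) with $k(\omega)\le N$. Since the probabilities of all sequences of a given length add up to one,
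$$0\le p(\sigma)-p_N(\sigma)\le 1-\sum_{|\sigma'|=|\sigma|}p_N(\sigma').$$
Eq. (4) evaluates every $D_n$. It also evaluates the persistent walk approximations of Ref. [8], which are rational functions of the $p(\sigma)$.

As an example, consider collisionless flights across a trap. They are the terms with $k=0$ in the series for $p(l)$ and $p(r)$. The entrance and the exit touch a common disk at $a$ and $b$, and their other ends lie at distance $q=1+w$ from its center. Thus
$$L(a,b)=\frac\pi3,\qquad L(a,b')=L(a',b)=\sqrt{q^2-1}+\frac\pi3-\arccos\frac1q .$$
For $w<w_{\rm cf}=2/\sqrt3-1$ the fourth string wraps around the disk, and $\Lambda=0$. For $w\ge w_{\rm cf}$ it is a chord of length $q$. Adding the two exits gives
$$p_{\rm cf}(w)=\frac1w\Big[2\sqrt{q^2-1}-2\arccos\frac1q+\frac\pi3-q\Big],\qquad w\ge w_{\rm cf}.\tag{5}$$
This exact result replaces the approximation in Appendix A of Ref. [6].

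## III. Convergence and parameter dependence

Eq. (1) orders the words by their number of jumps. Ordering them by their number of collisions gives a second hierarchy,
$$D^{(N)}(w)=\frac{(2+w)^2}{2\pi[\sqrt3(2+w)^2-2\pi]}\Big[2w+\sum_{k(\omega)\le N}c(\omega)\Lambda(\omega)\Big].\tag{6}$$
A free flight crosses a bounded number of gaps, so this sum has only finitely many nonzero terms.

**Theorem 2.**

*(a) For every $w\in(0,w_\infty)$ there are $C$ and $\theta<1$ such that $|D(w)-D_n(w)|\le C\theta^n$.*

*(b) For every compact interval $I\subset(0,w_\infty)$ there are $C$ and $\theta<1$ such that $|D(w)-D^{(N)}(w)|\le C\theta^N$ for all $w\in I$.*

Part (a) proves the convergence observed in Ref. [7]. Part (b) is an exact formula for the diffusion coefficient. Apart from an elementary prefactor, it is linear in lengths, with integer coefficients that are the same for all $w$.

Ref. [7] raised the question whether $D(w)$ is fractal, or perhaps $C^1$ but not $C^2$. We can establish $C^1$ regularity at every finite level of both hierarchies.

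**Theorem 3.** *All the functions $P(\omega)$, $p(\sigma)$, $D_n$ and $D^{(N)}$ are continuously differentiable on $(0,w_\infty)$. The series (4), grouped by $k(\omega)$, may be differentiated term by term. The differentiated series converges exponentially, uniformly on compact intervals.*

For the one-dimensional map of Ref. [7], already the first-order approximation has corners, at the slopes $1+\sqrt3$, $3$ and $2+\sqrt2$. Theorem 3 excludes corners for the Lorentz gas, although each $p(\sigma)$ involves infinitely many collision sequences. In particular, the changes of slope in the backscattering probability reported in Ref. [6] cannot be jumps of its derivative.

In general $C^1$ cannot be replaced by $C^2$ in Theorem 3. The bracket in Eq. (5) equals
$$\frac{3\sqrt3}4(w-w_{\rm cf})^2+O\big((w-w_{\rm cf})^3\big),$$
so $p_{\rm cf}''$ jumps at $w_{\rm cf}$. Near this value every collisionless passage lies close to a chord $a'b'$. Such a chord points into a disk at its end, so no flight crosses two traps completely. Hence $D^{(0)}=D_0(1+p_{\rm cf})$ near $w_{\rm cf}$, and $D^{(0)}$ is $C^1$ but not $C^2$.

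## IV. Summary and conclusions

We have expressed all transition probabilities of the correlated random walk hierarchy by lengths of taut strings, which removes simulations from the scheme. We have proved that the hierarchy converges exponentially and that each level is continuously differentiable. Reordering the series gives the exact formula $D=\lim_N D^{(N)}$, with $D^{(N)}$ as in Eq. (6).

Two limitations remain. The constants in Theorem 2 are not explicit, so we have computable error bars for each $D_n$ but not for $D$. Also, our derivative bounds are not uniform in $n$, so we do not decide whether $D(w)$ itself is $C^1$.

The crossed-strings identity uses only that the traps are simply connected, with straight or concave sides. We therefore expect the method to be useful for other periodic arrays of convex scatterers.

## Appendix A: The crossed-strings identity

The metric space $(H,d_H)$ is CAT(0), as is every closed Jordan domain with piecewise smooth boundary [16]. Each side of $H$ is locally shortest, hence a geodesic and a convex subset. By Reshetnyak's gluing theorem every gallery is CAT(0) [17, II.11]. We use three standard properties of such spaces [17, II.1–2]:

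- geodesics between two points are unique;
- local geodesics are geodesics;
- the distance is convex along pairs of geodesics.

The last property makes Eq. (2) convex. Its minimum is the distance from $x$ to $y$ in the gallery.

The gallery is a topological disk. Fix the point $x$ at distance $s\in(0,w)$ from $a$ on its entrance, and count $\alpha$ as positive toward $a'$. Follow the trajectory from $(s,\alpha)$, passing to the next copy of $H$ whenever it meets a glued side. We disregard the null set of trajectories that graze an arc or hit a corner. No side can be met twice in succession. The trajectory therefore runs through the copies in order until it reaches a boundary point $y$. It realizes $\omega$ exactly when $y$ lies on the exit.

This path is a local geodesic. Indeed, near a reflection the disk lies behind its tangent line, so the reflected ray is the shortest broken path via the disk. The path is thus the geodesic $[x,y]$, and it cuts the gallery into two parts.

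For $e\in\{b,b'\}$ let $\alpha(s,e)$ be the initial angle of the geodesic $[x,e]$. If $\alpha(s,e)\ne\alpha$, uniqueness prevents $[x,e]$ from meeting $[x,y]$ again, so it stays in the part it first enters. Traverse the boundary from $x$ in the direction of $a$. Then $e$ precedes $y$ exactly when $\alpha(s,e)<\alpha$.

Since $b$ precedes $b'$, it follows that $\alpha(s,b)\le\alpha(s,b')$. Moreover, up to a null set, the trajectories realizing $\omega$ are those with
$$\alpha(s,b)<\alpha<\alpha(s,b').$$
The first variation formula gives $\partial_sL_\omega(x,e)=-\sin\alpha(s,e)$. Therefore
$$P(\omega)=\frac1{2w}\int_0^w\big[\sin\alpha(s,b')-\sin\alpha(s,b)\big]\,ds=\frac{\Lambda(\omega)}{2w}.$$
Almost every particle keeps crossing gaps, by recurrence, so summation gives Eq. (4). The tail bound in Theorem 1 is Eq. (B1) below.

## Appendix B: Convergence of the Green-Kubo series

### 1. Preliminaries

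Let $T$ be the collision map on the torus, and let $\mu\propto\cos\varphi\,dr\,d\varphi$ be its invariant probability measure. A *standard family* $\mathcal G$ is a probability measure that is a mixture of regular densities on homogeneous unstable curves of bounded curvature. Let $Z(\mathcal G)$ be the mean reciprocal length of its curves. The measure $\mu$ is such a family, with finite $Z$.

We use the following results [18, Ch. 7]. Their constants are uniform over compact families of finite-horizon tables [19, App. A]; see also Ref. [20].

- **(S1)** $T^m\mathcal G$ is standard, and $Z(T^m\mathcal G)\le C_0\theta^mZ(\mathcal G)+C_0$.
- **(S2)** If $Z(\mathcal G)\le Z_0$, then $|\int g\circ T^m\,d\mathcal G-\mu(g)|\le C(Z_0)\,\theta^m\|g\|_{\rm Lip}$.
- **(S3)** $|\mu(f\cdot g\circ T^m)-\mu(f)\mu(g)|\le C\theta^m\|f\|_{\rm Lip}\|g\|_{\rm Lip}$.

Below, $C$ and $\theta<1$ may change from line to line.

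**Lemma 1.** *Fix $n$, $Z_0$ and a compact interval $I\subset(0,w_\infty)$. For $w\in I$ and $Z(\mathcal G)\le Z_0$, the $\mathcal G$-probability of at most $n$ gap crossings in $k$ flights is at most $C\theta^k$.*

*Proof.* We may assume that $I$ is short. Choose a ball $U$ in phase space whose points cross a gap in their next flight, for all $w\in I$. Choose $\delta>0$ and a Lipschitz function $0\le g\le1$ with $\mu(g)=2h>0$, supported at distance more than $\delta$ from the complement of $U$. Put $Z_1=\max(Z_0,4C_0+4/\delta)$. Choose $m$ so large that $\theta^mZ_1\le1$ in (S1), and that (S2) gives $\int g\circ T^m\,d\mathcal G\ge h$ whenever $Z(\mathcal G)\le Z_1$.

Apply $T^m$, and cut curves longer than $\delta$ into pieces with lengths between $\delta/2$ and $\delta$. The pieces meeting the support of $g$ lie in $U$ and have mass at least $h$. Remove mass $h\le1/2$ by reducing their weights, and renormalize. The new family has $Z\le2(2C_0+2/\delta)\le Z_1$, so the step can be repeated. This proves the case $n=0$.

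In general, the $k$ flights contain a run of at least $(k-n)/(n+1)$ flights without a crossing. Sum over the possible starting times of this run, using (S1). ∎

Fix $\sigma$ with $|\sigma|=n$, and let $E_k$ be the set of entrance conditions realizing $\sigma$ with exactly $k$ collisions. The map to the first collision is injective and preserves flux, and only boundedly many disks are involved. Lemma 1 for $\mu$ therefore gives
$$\nu(E_k)\le C\theta^k.\tag{B1}$$

**Lemma 2.** *Consider a continuous family of trajectory segments without grazing, in which $w$ may vary. Suppose each endpoint either stays off the closed gaps, or stays at a transversal crossing of the interior of a gap. Then all the segments cross the same sequence of gaps.*

*Proof.* A flight running along a gap belongs to the period-two orbit in that gap, which the endpoint conditions exclude. All other crossings of the interior of a gap are transversal, and hence stable. At a collision on the end of a gap, the gap is normal to the disk. The polar angle about that disk is strictly monotone through the collision, so this crossing is stable too. ∎

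### 2. Proof of Theorem 2(b)

Let $\boldsymbol\kappa$ be the sum of the jumps in one flight, and let $\tau_f$ be the mean free time. The function $\boldsymbol\kappa$ has mean zero and differs from the flight vector by a bounded coboundary. The classical Green-Kubo formula [4,18] thus reads
$$D=\frac1{4\tau_f}\Big[\mu(\boldsymbol\kappa^2)+2\sum_{k\ge1}\mu(\boldsymbol\kappa\cdot\boldsymbol\kappa\circ T^k)\Big].\tag{B2}$$

Along a long trajectory, sum the scalar products of all pairs of jumps separated by exactly $k\ge1$ collisions. Counting once by jumps and once by flights, the ergodic theorem gives
$$\frac{\ell^2}{2\tau}\sum_{k(\omega)=k}c(\omega)P(\omega)=\frac1{\tau_f}\,\mu(\boldsymbol\kappa\cdot\boldsymbol\kappa\circ T^k).$$
Expanding $\boldsymbol\kappa^2$ gives in the same way
$$\frac{\ell^2}\tau\Big[1+\sum_{k(\omega)=0}c(\omega)P(\omega)\Big]=\frac{\mu(\boldsymbol\kappa^2)}{\tau_f}.$$
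By the identity of Appendix A, $D^{(N)}$ is therefore the series (B2) truncated at $k=N$.

The function $\boldsymbol\kappa$ is bounded and piecewise constant, with discontinuities on boundedly many monotone curves. It can be approximated within $\epsilon$ in $L^1(\mu)$ by uniformly bounded functions of Lipschitz norm $C/\epsilon$. By (S3) the $k$th term of Eq. (B2) is at most $C(\epsilon+\theta^k\epsilon^{-2})$. Taking $\epsilon=\theta^{k/3}$ completes the proof. ∎

### 3. Proof of Theorem 2(a)

We use Young's construction [21]. It provides a set $X$ with hyperbolic product structure, partitioned mod 0 into sets $X_i$ with return times $R_i$ that have an exponential tail. Modulo stable manifolds, the return map is a full-branch expanding Markov map with bounded distortion. The invariant measure of the associated tower projects to $\mu$. Any two points of $X_i$ are joined by a path of stable and unstable curves on which $T^{R_i}$ is continuous. This path and its image lie in the rectangle spanned by $X$.

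First returns to a small cylinder set of the tower again form such a structure. We may therefore assume that the rectangle lies over the interior of one arc, and that all its points cross a gap in their next flight.

By Lemma 2, all points of $X_i$ make the same sequence of jumps before returning. The number $R_i'$ of these jumps satisfies $1\le R_i'\le CR_i$. Hence the stationary sequence of jumps $\boldsymbol\ell_0,\boldsymbol\ell_1,\dots$ is generated by a tower with heights $R_i'$ and exponential tail. The jump is constant on each level above each $X_i$.

Let $d$ be the greatest common divisor of the $R_i'$. Young's mixing theorem, applied to the $d$th iterate on each cyclic class, gives
$$\langle\boldsymbol\ell_0\cdot\boldsymbol\ell_n\rangle=\sum_{\lambda^d=1}A_\lambda\lambda^n+O(\theta^n).\tag{B3}$$

We show that every $A_\lambda$ vanishes. Let $G$ be the map from one gap crossing to the next on the torus. It is ergodic because the flow is. By the mean ergodic theorem, $A_\lambda$ is the squared norm of the projection of $\boldsymbol\ell_0$ onto the $\lambda$-eigenspace of $G$. If $A_\lambda\ne0$, this space is spanned by one function $f$, and ${\bf v}=\langle\boldsymbol\ell_0\bar f\rangle\in\mathbb C^2$ is nonzero.

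Each point symmetry of the lattice commutes with $G$ and preserves the flux measure, so it multiplies $f$ by a scalar. Thus ${\bf v}$ is an eigenvector both of the rotation by $2\pi/3$ and of a reflection. This is impossible, because a reflection exchanges the two eigenlines of the rotation. Hence the correlations (B3) decay exponentially, and $D_n$ converges exponentially.

It remains to identify the limit. Let $S$ be the trace of the covariance in the central limit theorem for the displacement per return to $X$. On a tower this covariance is divided by the mean height [22], and it is then given by the Green-Kubo sum [21]. Applied to our two towers, this yields
$$4\tau\lim_nD_n=\frac S{\langle R'\rangle},\qquad 4\tau_fD=\frac S{\langle R\rangle}.$$
Both $\tau\langle R'\rangle$ and $\tau_f\langle R\rangle$ equal the mean duration of a return. Therefore $\lim_nD_n=D$. ∎

## Appendix C: Differentiability in the gap size

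### 1. A single string

Identify the traps for nearby $w$ by a smooth family of diffeomorphisms preserving the sides. A string length between two corners then becomes
$$L(w)=\min_\gamma F_w(\gamma),$$
where $F_w$ is length in a smoothly varying metric. The minimum runs over a fixed class of curves in $H$, namely those visiting the prescribed sides in order. By Appendix A, the constant-speed minimizer $\gamma_w$ is unique.

As $w'\to w$, compactness and uniqueness give $\gamma_{w'}\to\gamma_w$ uniformly. The lengths converge too, so the velocities converge strongly in $L^2$. Hence $(\partial_wF_w)(\gamma_w)$ is continuous in $w$. The inequalities
$$F_{w'}(\gamma_{w'})-F_w(\gamma_{w'})\le L(w')-L(w)\le F_{w'}(\gamma_w)-F_w(\gamma_w)$$
show that it equals $L'(w)$. Thus every $P(\omega)$ is $C^1$, and so is every $D^{(N)}$, which is locally a fixed finite sum.

Fix $\sigma$ with $|\sigma|=n$ and a compact interval $I$. The function $Q_k(w)=\nu(E_k)$ is a finite sum of $P(\omega)$, and $p(\sigma)=\sum_kQ_k$. To finish the proof of Theorem 3 it suffices to show that
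$$|Q_k(w_2)-Q_k(w_1)|\le C\theta^k|w_2-w_1|,\qquad w_1,w_2\in I.\tag{C1}$$
All constants below may depend on $n$ and $I$, but not on $k$.

### 2. Trajectories with prescribed endpoints

We work in the plane and split $E_k$ into classes according to the sequence of $k$ disks hit. Let $u,v\in(0,1)$ be the relative positions of the endpoints on the entrance and the exit. Call a trajectory *regular* if it has no tangency with a disk and is transversal to these two gaps.

A class contains at most one regular trajectory with given $u,v$. Indeed, the length of a broken line is a convex function of its vertices, which we let range over the closed disks. At a regular trajectory its gradient in each vertex is a nonzero inward normal. Moving any vertices within their disks therefore strictly increases the length.

Let $t_0,\dots,t_k$ be the flight lengths and $\varphi_1,\dots,\varphi_k$ the collision angles. Let $\varphi_0$ and $\varphi_{k+1}$ be the angles to the normals of the entrance and exit. Then
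$$d\nu=\rho\,du\,dv,\qquad \rho=\frac{w\cos\varphi_0\cos\varphi_{k+1}}{2J}.$$
Here $J>0$ is the usual geometric spreading, the upper right entry of
$$\begin{pmatrix}1&t_k\\0&1\end{pmatrix}\begin{pmatrix}1&0\\2\sec\varphi_k&1\end{pmatrix}\cdots\begin{pmatrix}1&0\\2\sec\varphi_1&1\end{pmatrix}\begin{pmatrix}1&t_0\\0&1\end{pmatrix}.$$
By the implicit function theorem and Lemma 2, the regular trajectories of a class depend smoothly on $(u,v,w)$ in an open set. A dot will denote the $w$-derivative at fixed $u,v$.

**Lemma 3.** *All collision points and all angles $\varphi_j$ have uniformly bounded $w$-derivatives, and*
$$|\dot\rho|\le C\rho\sum_{j=0}^{k+1}\sec\varphi_j .$$

*Proof.* For $1\le j\le k$ let ${\bf V}_j$ be the $w$-derivative of the center of the $j$th disk. Let ${\bf V}_0$ and ${\bf V}_{k+1}$ be those of the endpoints. We first note that
$$|{\bf V}_{j+1}-{\bf V}_j|\le Ct_j.\tag{C2}$$
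The left side is bounded. The length $t_j$ is bounded below, unless the flight joins an endpoint to a disk bounding its own gap. In that case the left side equals the distance from the endpoint to this disk divided by $w$, which is at most $t_j/w$.

Let $\psi_j$ be the direction angle of flight $j$, and let $\xi_j$ be the polar angle of the $j$th collision point. The reflection law gives $2\dot\xi_j=\dot\psi_{j-1}+\dot\psi_j$. Differentiate the vector of flight $j$ and project it on its unit normal ${\bf e}_j^\perp$. This yields
$$t_j\dot\psi_j+\frac{\cos\varphi_j}2(\dot\psi_{j-1}+\dot\psi_j)+\frac{\cos\varphi_{j+1}}2(\dot\psi_j+\dot\psi_{j+1})=({\bf V}_{j+1}-{\bf V}_j)\cdot{\bf e}_j^\perp .$$
The second term is absent for $j=0$, and the third is absent for $j=k$.

At an index maximizing $|\dot\psi_j|$, each term on the left is zero or has the sign of $\dot\psi_j$. Eq. (C2) then gives $\max_j|\dot\psi_j|\le C$. Hence $\dot\xi_j$, $\dot\varphi_j$ and $\dot t_j$ are bounded as well.

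For a possibly short first flight, differentiate the condition that it ends on the first disk. This gives
$$|\dot t_0|\cos\varphi_1\le|{\bf V}_1-{\bf V}_0|+t_0|\dot\psi_0|\le Ct_0 .$$
The last flight is treated in the same way. Finally, $J$ is a polynomial with nonnegative coefficients, of degree at most one in each $t_j$ and each $\sec\varphi_j$. Therefore
$$\frac{|\dot J|}J\le\sum_{j=0}^k\frac{|\dot t_j|}{t_j}+\sum_{j=1}^k|\dot\varphi_j|\sec\varphi_j ,$$
and the bound on $\dot\rho$ follows. ∎

### 3. Summation over collision sequences

Trajectories appear and disappear as $w$ varies, so we introduce a cutoff. Restrict $u,v$ to $[\delta,1-\delta]$ and take $\epsilon\ll\delta$. Let $\eta_{j,O}$ be the distance of flight $j$ from a disk $O$ at which it neither starts nor ends. By Lemma 3, $\eta_{j,O}$ is uniformly Lipschitz in $w$.

Let $\chi$ be zero on $[0,1]$, one on $[2,\infty)$ and linear in between, and put
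$$\chi_\epsilon=\prod_{j=0}^{k+1}\chi\Big(\frac{\cos\varphi_j}\epsilon\Big)\prod_{j,O}\chi\Big(\frac{\eta_{j,O}}\epsilon\Big).$$
A limit of trajectories with $\chi_\epsilon>0$ is regular, and it lies in the same class by Lemma 2. Thus $\chi_\epsilon\rho$, extended by zero, is locally Lipschitz in $w$. Lemma 3 gives
$$|\partial_w(\chi_\epsilon\rho)|\le C\rho\Big[\sum_j\sec\varphi_j+\frac1\epsilon\sum_{j,O}{\bf 1}_{\{\epsilon\le\eta_{j,O}\le2\epsilon\}}\Big].\tag{C3}$$
We integrate over $u,v$ and sum over the classes.

Consider the first sum. For fixed $j$, the map from $E_k$ to the $j$th collision is injective and preserves flux, and it involves boundedly many disks. The same holds for the entrance and the exit. Since $\int\cos^{-1/2}\varphi\,d\varphi<\infty$, Hölder's inequality and Eq. (B1) give
$$\int_{E_k}\sec\varphi_j\,d\nu\le\Big(\int_{E_k}\sec^{3/2}\varphi_j\,d\nu\Big)^{2/3}\nu(E_k)^{1/3}\le C\theta^k .$$

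For the second sum fix $j$ and $O$. Because $\epsilon\ll\delta$, the point of closest approach lies inside the flight. The flight is thus tangent to the circle of radius $1+\eta$ about the center of $O$. Its clearance $\eta$, direction $\psi$ and orientation about $O$ determine the trajectory, and the flux measure is $d\eta\,d\psi/(2w)$. From the point of tangency, either the forward or the backward orbit makes at least $k/2$ collisions with at most $n$ gap crossings. By time reversal it suffices to treat the forward orbit.

For fixed $\eta$ the tangent rays form a diverging front. They reach the next disk after a distance $t\ge w/2$. In collision space they trace out boundedly many unstable curves of bounded curvature, on which
$$\frac{d\varphi}{dr}=1+\frac{\cos\varphi}t,\qquad |d\psi|=\frac{\cos\varphi}t\,|dr| .$$
On the $i$th homogeneity strip $\cos\varphi=O(i^{-2})$, which is summable in $i$. The measure $d\psi$ is therefore dominated by a constant multiple of a standard family with bounded $Z$. By Lemma 1, the directions in question have measure at most $C\theta^k$. Integration over $\eta\in[\epsilon,2\epsilon]$ cancels the factor $1/\epsilon$ in Eq. (C3).

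There are $O(k+1)$ terms in each sum, because only boundedly many disks $O$ can contribute. The integral of Eq. (C3) is therefore at most $C\theta^k$, uniformly in $\epsilon$ and $\delta$. Integrate from $w_1$ to $w_2$, and let first $\epsilon\to0$ and then $\delta\to0$. Dominated convergence gives Eq. (C1).

Hence $\sum_kQ_k'$ converges exponentially and uniformly on $I$. Every $p(\sigma)$ is therefore $C^1$, and by Eq. (1) so is every $D_n$. ∎
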